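\documentclass{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\exs}{\mathrm{ex}^*}

\title{On forbidden configurations in\\ point-pseudoline incidence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Szemer\'edi--Trotter bound $O(n^{4/3})$ holds for $n$ points and $n$ pseudolines, and its known tight examples all come from lattices.
Balko and Frankl used the arithmetic of these examples to find configurations that can be forbidden without lowering the order of the number of incidences.
We construct tight examples for pseudolines that do not come from lattices.
They avoid the Pappus and Desargues configurations, as well as any prescribed configuration with $v$ elements and at least $Cv\log\log v$ incidences, which is optimal up to the factor $O(\log\log v)$.
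We also find tight examples in which every part realizable by straight lines has at most $n^{7/6+o(1)}$ incidences.
Finally, we raise the lower bound for triangle-free configurations of points and pseudo-segments from $n^{6/5-o(1)}$ to $\Omega(n^{5/4})$.
\end{abstract}

\section{Introduction}

A set of \emph{pseudolines} is a set of simple plane curves, unbounded at both ends, such that any two have exactly one common point and cross there.
For a set $P$ of points and a set $\mathcal{L}$ of lines or pseudolines, the \emph{incidence graph} $G(P,\mathcal{L})$ is the bipartite graph on $P\cup\mathcal{L}$ that joins each point to the curves through it.
We call the two sides of any bipartite graph $H$ its \emph{points} and its \emph{lines}.
A \emph{copy} of $H$ is a subgraph, not necessarily induced, that is isomorphic to $H$ by a map preserving the sides.

Szemer\'edi and Trotter~\cite{ST} proved that $n$ points and $n$ lines have $O(n^{4/3})$ incidences.
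Sz\'ekely's proof~\cite{Sz} by the Crossing lemma gives the same bound for pseudolines, and also for \emph{pseudo-segments}, which are arcs that pairwise meet at most once.
The bound is attained by the integer grids of Erd\H{o}s and Elekes~\cite{El} and by their analogues over number fields~\cite{GS,SoTi}.
Solymosi and Tidor~\cite{SoTi} recently conjectured that, for straight lines, every tight example is essentially arithmetic in this sense, and they report a machine-generated proof that has not yet been verified.
To our knowledge, the only tight examples known for pseudolines are redrawings and local perturbations of the same grids; see, for example,~\cite{FPS}.

One way to study tight examples is to ask what they must contain.
Solymosi conjectured that forbidding any fixed point-line configuration lowers the maximum number of incidences to $o(n^{4/3})$; see~\cite[p.~291]{BMP}.
He proved this for the \emph{$s$-clique}, which consists of $s$ points in general position and the $\binom{s}{2}$ lines they span~\cite{So}.
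Suk and Zhou~\cite{SZ} extended his theorem to pseudo-segments.
Mirzaei and Suk~\cite{MS} obtained a polynomial saving for forbidden grids and conjectured such a saving in general.

Balko and Frankl~\cite{BF} and, independently, Solymosi showed that both conjectures are false.
Their forbidden configurations cannot be drawn with rational coordinates and hence do not occur in an integer grid.
Balko and Frankl also developed a method, based on the Crossing lemma, that gives polynomial savings for grids and subdivided cliques.
They asked which configurations satisfy Solymosi's conjecture, and whether their method extends to other configurations, such as cycles.

Arguments based on the Crossing lemma do not distinguish lines from pseudolines.
Their reach is therefore limited by the function $\exs(n,H)$, the maximum number of incidences between $n$ points and $n$ pseudolines whose incidence graph has no copy of $H$.
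We know of no earlier example of a configuration $H$ with rational coordinates for which $\exs(n,H)\in\Theta(n^{4/3})$.

\section{Our results}

We show that, for pseudolines, Solymosi's conjecture fails for every configuration that is not very sparse, and also for some of the most familiar small ones.
A \emph{complete pentagon} consists of five generic points $p_1,\dots,p_5$, the five sides $\ell_i=\overline{p_ip_{i+1}}$, the five diagonals $\overline{p_ip_{i+2}}$, and the five points $\ell_i\cap\ell_{i+2}$, with indices taken modulo $5$.

\begin{theorem}\label{thm-main}
There is an absolute constant $k$ with the following property.
For every $r\in\mathbb{N}$, there is a $c=c(r)>0$ such that, for all sufficiently large $n$, some $n$ points and $n$ pseudolines have at least $cn^{4/3}$ incidences and their incidence graph contains
\begin{enumerate}[(a)]
\item no Pappus configuration, no Desargues configuration, no complete pentagon, and
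\item no $k$-regular subgraph with at most $r$ vertices.
\end{enumerate}
\end{theorem}

The three configurations in~(a) have rational coordinates.
The complete pentagon does not even depend on a closure theorem, since it can be drawn from any five generic points.
It is the union of a $5$-clique and a dual $5$-clique.

Janzer and Sudakov~\cite{JS} proved that, for each $k$, there is a constant $C$ such that every graph with $v\ge3$ vertices and at least $Cv\log\log v$ edges has a $k$-regular subgraph.
Together with part~(b), this gives the following.

\begin{corollary}\label{cor}
There is an absolute constant $C$ such that $\exs(n,H)\in\Theta(n^{4/3})$ for every bipartite graph $H$ with $v\geq 3$ vertices and at least $Cv\log\log v$ edges.
\end{corollary}

This determines, up to the factor $O(\log\log v)$, how dense a configuration satisfying Solymosi's conjecture for pseudolines can be.
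Indeed, cliques satisfy it~\cite{SZ} and have $2v-O(\sqrt v)$ incidences.
In comparison, the integer grids contain configurations with $v$ elements and $\Omega(v^{4/3})$ incidences for every fixed $v$.

Our second result is global.
Call a bipartite graph \emph{stretchable} if it has a copy in the incidence graph of some points and straight lines in $\mathbb{R}^2$.

\begin{theorem}\label{thm-far}
There are $n$ points and $n$ pseudolines with $\Omega(n^{4/3})$ incidences such that every stretchable subgraph of their incidence graph has $O(n^{7/6}\sqrt{\log n})$ edges.
\end{theorem}

Thus, the analogue for pseudolines of the structural conjecture in~\cite{SoTi} is false, even if a polynomial loss in the number of incidences is allowed.

Finally, we bound what topological methods can achieve for forbidden cycles.

\begin{theorem}\label{thm-cycles}
We have $\exs(n,C_6)\in\Omega(n^{5/4})$ and $\exs(n,C_{10})\in\Omega(n^{7/6})$.
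\end{theorem}

A copy of $C_6$ is a triangle.
For triangle-free configurations, Suk and Tomon~\cite{SuT} obtained $n^{7/6-o(1)}$ incidences with lines, and Suk and Zhou~\cite{SZ} obtained $n^{6/5-o(1)}$ with pseudo-segments.
For $C_{10}$, the Bondy--Simonovits theorem~\cite{BS} gives the upper bound $O(n^{6/5})$.

\paragraph{Open problems}
Our results concern pseudolines only.
They do not decide the conjectures of Solymosi or of Mirzaei and Suk for any new configuration of straight lines, and they fall short of a full classification of the graphs $H$ with $\exs(n,H)\in o(n^{4/3})$.
Our constant $k$ is large, and we do not know whether $k=4$ suffices.
We also do not know whether the factor $\log\log v$ in Corollary~\ref{cor} is needed, or whether the exponent $7/6$ in Theorem~\ref{thm-far} can be lowered to $1+o(1)$.

\section{Proof of Theorem~\ref{thm-main}}

We take random points and random straight lines, and we bend each line through some of the points that happen to be very close to it.
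We then show that the expected number of copies of each forbidden graph is at most a constant multiple of the expected number of incidences, so that all copies can be destroyed.
Random points and thin slabs were used earlier in Chazelle's lower bounds for range searching~\cite{Ch}.

The following standard lemma is used in all three constructions.
A \emph{polygonal curve} is the graph of a continuous function on $\mathbb{R}$ with finitely many linear pieces.

\begin{lemma}\label{lem-complete}
Consider at most $n$ points and at most $n$ polygonal curves such that any two curves are either disjoint or have one common point, where they cross.
Then every subgraph of their incidence graph is, up to isolated vertices, the incidence graph of $n$ points and $n$ pseudolines.
\end{lemma}

\begin{proof}
Restrict the curves to a vertical strip that has all the points and crossings in its interior.
Add horizontal segments above everything until there are $n$ curves, and number the curves from top to bottom along the left side of the strip.
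Extend the $i$th curve by a horizontal ray to the left and by a ray of slope $i$ to the right.
Two curves then cross outside the strip if and only if they do not cross inside it.

To remove an incidence $(p,L)$, take a small square around $p$ and reroute $L$ along its boundary.
Every other curve through $p$ crossed $L$ at $p$, so it crosses the detour exactly once.
Finally, add points that lie on no curve.
\end{proof}

\subsection*{The random configuration}

Let $N=(n/6)^{1/3}$.
Let $P$ be a Poisson process of intensity $1$ in the rectangle $[0,N]\times[-1,3N^2-1]$.
Let $\mathcal{L}$ consist of the lines $\ell(x)=a_\ell x+b_\ell$, where the pairs $(a_\ell,b_\ell)$ form an independent Poisson process of intensity $1$ in $[0,N]\times[0,N^2]$.
We compute expected numbers of tuples by the Mecke formula~\cite[Chapter~4]{LP}.
In particular, the expected number of tuples of distinct points and lines that lie in a given measurable set is the Lebesgue measure of that set.

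A point $p=(x_p,y_p)$ and a line $\ell$ are \emph{near} if $|y_p-\ell(x_p)|\le1$.
A near pair $(p,\ell)\in P\times\mathcal{L}$ is \emph{isolated} if
\begin{itemize}
\item no other point $q\in P$ near $\ell$ satisfies $|x_q-x_p|\le2$, and
\item no other line $m\in\mathcal{L}$ satisfies both $|a_m-a_\ell|\le3$ and $|m(x_p)-\ell(x_p)|\le6$.
\end{itemize}
Let $G$ be the graph on $P\cup\mathcal{L}$ formed by the isolated pairs.
The near pairs have measure $2N^4$, and the two excluded regions have areas at most $8$ and $72$.
Hence
\begin{equation}\label{eq-edges}
\E\, e(G)\ge 2e^{-80}N^4.
\end{equation}

\begin{lemma}\label{lem-bend}
Almost surely, $G$ is a subgraph of the incidence graph of $P$ and a set of $|\mathcal{L}|$ polygonal curves that meet as in Lemma~\ref{lem-complete}.
\end{lemma}

\begin{proof}
Replace each line $\ell$ by the graph of
\[
\tilde\ell(x)=\ell(x)+\sum_{p\colon (p,\ell)\in E(G)}\bigl(y_p-\ell(x_p)\bigr)\max\{0,1-|x-x_p|\}.
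\]
The supports of the summands are disjoint.
So $\tilde\ell$ passes through all neighbors of $\ell$ in $G$, and both its values and its slopes differ from those of $\ell$ by at most $1$.

Consider two lines $\ell$ and $m$.
If $|a_m-a_\ell|>3$, then $\tilde m-\tilde\ell$ is strictly monotone.
Assume that $|a_m-a_\ell|\le3$.
If $|x-x_p|\le1$ for a neighbor $p$ of $\ell$ or of $m$, then isolation gives $|m(x)-\ell(x)|>6-3$, so $\tilde m(x)-\tilde\ell(x)$ has the sign of $m(x)-\ell(x)$.
For all other $x$, these two differences are equal.
Thus, $\tilde\ell$ and $\tilde m$ meet exactly as $\ell$ and $m$ do.
\end{proof}

\subsection*{Counting copies}

We call a connected bipartite graph $H$ with at least two edges \emph{rare} if the expected number of its labeled copies in $G$ is $O(N^4)$.
Implicit constants may depend on $H$, but not on $N$.

Write $t(p)=x_p$ for a point and $t(\ell)=a_\ell$ for a line.
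By the definition of isolated pairs,
\begin{equation}\label{eq-sep}
|t(u)-t(u')|>1\quad\text{whenever $u\ne u'$ have a common neighbor in $G$.}
\end{equation}
Fix a set $\Pi$ of pairs of vertices of $H$, each pair lying within one side.
The \emph{type} of a copy of $H$ is the function $D$ on $\Pi$, where $D(u,u')$ is the least power of two that is at least $\max\{1,|t(u)-t(u')|\}$.
Let $\Delta(D)$ be the maximum of $D$.

A \emph{plan} for $H$ consists of the following data.
\begin{itemize}
\item A set $S$ of at least two vertices, called the \emph{base}, that induces a connected subgraph of $H$.
\item A set $T\subseteq\Pi$ that is the union of a spanning tree on the points of $S$ and a spanning tree on the lines of $S$.
\item An ordering of the other vertices, which all come after $S$, in which each vertex $z$ is declared \emph{free} or \emph{pinned} and is given a pair $\pi(z)\in\Pi$.
If $z$ is free, then it has an earlier neighbor, and $\pi(z)$ consists of $z$ and an earlier vertex.
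If $z$ is pinned, then $\pi(z)$ consists of two earlier neighbors of $z$.
\end{itemize}
The \emph{value} of the plan at $D$ is
\[
\prod_{e\in T}D(e)\prod_{z\text{ free}}D(\pi(z))\prod_{z\text{ pinned}}D(\pi(z))^{-1}.
\]

\begin{lemma}\label{lem-count}
Let $\gamma>0$.
If every possible type $D$ has a plan of value $O(\Delta(D)^{-\gamma})$, then $H$ is rare.
\end{lemma}

\begin{proof}
Fix $D$ and a plan.
We bound the measure of the placements of the vertices that have type $D$, satisfy~\eqref{eq-sep}, and make adjacent vertices near.

The coordinates $t(u)$ with $u\in S$ range over a set of measure at most $N^2\prod_{e\in T}2D(e)$.
Given these, the second coordinate of one vertex of $S$ lies in an interval of length at most $3N^2$.
Since $S$ is connected, the other second coordinates can be chosen one at a time from intervals of length $2$.

A free vertex $z$ lies in a region of area at most $4D(\pi(z))$.
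A pinned vertex $z$ with $\pi(z)=\{u,u'\}$ lies in the intersection of two strips.
This is a parallelogram of area $4/|t(u)-t(u')|$, which is at most $8/D(\pi(z))$ by~\eqref{eq-sep}.

The expected number of copies of type $D$ is therefore $O(N^4)$ times the value of the plan.
At most $(j+1)^{|\Pi|}$ types have $\Delta(D)=2^j$, and the series $\sum_j(j+1)^{|\Pi|}2^{-\gamma j}$ converges.
\end{proof}

\begin{lemma}\label{lem-small}
The incidence graphs of the complete pentagon, the Pappus configuration, and the Desargues configuration are rare.
\end{lemma}

\begin{proof}
For the pentagon, let $\Pi$ consist of the pairs $\{p_i,p_{i+2}\}$ and $\{\ell_i,\ell_{i+2}\}$.
These form two $5$-cycles.
Take all $p_i$ and $\ell_i$ as the base, and obtain $T$ by deleting from each cycle a pair on which $D$ is largest.
Pin the other ten vertices to the ten pairs of $\Pi$.
The value of this plan is at most $\Delta(D)^{-1}$.

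Now let $H$ be the Pappus or the Desargues graph.
It is cubic, $2$-connected, and distance-transitive~\cite{BiSm}, with $s\in\{9,10\}$ vertices on each side.
Let $\Pi$ be the set of pairs at distance two, of which there are $3s$ on each side.
Every $2$-connected graph has an ordering in which each vertex but the first has an earlier neighbor and each vertex but the last has a later neighbor~\cite{LEC}.
Let $z_1,\dots,z_{2s}$ be such an ordering.
Take $\{z_1,z_2\}$ as the base, with $T=\emptyset$, and pin every vertex that has at least two earlier neighbors.
Any other vertex $z$ outside the base is free.
Its only earlier neighbor has another neighbor $z'$ before $z$, and we set $\pi(z)=\{z,z'\}$.

Suppose that there are $f$ free and $g$ pinned vertices.
Only $z_{2s}$ has three earlier neighbors, so $f+g=2s-2$ and $f+2g+2=3s$.
Hence $g=s$.
Each side has $s-1$ vertices outside the base.
It follows that the pinned lines outnumber the free points by one, and the pinned points outnumber the free lines by one.

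Apply all side-preserving automorphisms of $H$ to this plan.
They act transitively on the pairs of $\Pi$ in each side.
So the geometric mean of the values of the resulting plans at $D$ is
\[
\prod_{e\in\Pi}D(e)^{-1/(3s)}\le\Delta(D)^{-1/(3s)}.
\]
One of the plans has at most this value, and Lemma~\ref{lem-count} applies.
\end{proof}

\subsection*{Regular graphs}

For a general regular graph, we replace the averaging over automorphisms by a random choice of the base.
Set $M=2^{10}$ and let $k$ be a sufficiently large multiple of $8$.
We first pass to a subgraph without small cuts.

\begin{lemma}\label{lem-sub}
Every $k$-regular $C_4$-free graph has a subgraph $F$ such that
\begin{enumerate}[(i)]
\item all degrees of $F$ lie between $k/4$ and $k$,
\item every partition $V(F)=X\cup Y$ satisfies $e(X,Y)\ge\frac{k}{64}\min\{|X|,|Y|,M\}$,
\item $F$ is $(k/8)$-connected.
\end{enumerate}
\end{lemma}

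\begin{proof}
Let the graph have $v$ vertices.
We start with the whole graph as a single piece and repeat the following steps for as long as possible.
We delete a vertex whose degree in its piece is below $k/4$.
We split a piece into parts $X$ and $Y$ with $|X|\le|Y|$, deleting the edges between them, if the inequality in~(ii) fails, or if $|X|\ge k^2/128$ and $e(X,Y)<k^2/8$.

Vertex deletions remove fewer than $kv/4$ edges.
For a split with $|X|<M$, charge $k/64$ to each vertex of $X$.
The piece of a vertex at least halves whenever the vertex is charged, so this happens at most $11$ times.
For any $m$, at most $v/m$ splits have $|X|\ge m$.
Thus, the splits remove at most $11kv/64+kv/64+16v<kv/4$ edges.
As there were $kv/2$ edges, some piece $F$ survives, and it satisfies~(i) and~(ii).

Suppose that fewer than $k/8$ vertices separate $F$, and let $X$ be a smallest component after their removal.
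Then $F[X]$ is $C_4$-free with minimum degree at least $k/8$, so $|X|\ge\frac k8(\frac k8-1)\ge k^2/128$.
Fewer than $k^2/8$ edges leave $X$, so $F$ would have been split.
\end{proof}

The next lemma makes a random set of vertices connected at a negligible cost.
The idea of merging components in rounds along short paths is due to Censor-Hillel, Ghaffari, and Kuhn~\cite{CGK}.

\begin{lemma}\label{lem-connect}
Let $F$ be a graph with vertex set $V$ that satisfies~(i) and~(iii), and let $w\colon V\to[0,\infty)$.
Let $S_0$ contain each vertex independently with probability $1/M$.
Then there is a random set $S\supseteq S_0$ such that $F[S]$ is connected, each vertex outside $S$ has at least two neighbors in $S$, and $\E\,w(S\setminus S_0)\le k^{-2}w(V)$.
\end{lemma}

\begin{proof}
Let $\kappa=k/8$ and $J=\lfloor\sqrt\kappa/(2M)\rfloor$.
We may assume that $S_0$ contains independent random sets $R_0,\dots,R_J$, where $R_0$ contains each vertex independently with probability $1/(2M)$ and the others do so with probability $\kappa^{-1/2}$.
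Let $U$ be the set of vertices with fewer than two neighbors in $R_0$.
Each vertex lies in $U$ with probability $e^{-\Omega(k)}$.

Let $W\supseteq R_0\cup U$.
Every vertex outside $W$ has two neighbors in $W$, so adding vertices to $W$ creates no new components.
A \emph{connector} is a set of one or two vertices outside $W$ that form the interior of a path between two components of $F[W]$.
Consider a path from a component $C$ to another component whose inner vertices lie outside $W$.
It contains a connector adjacent to $C$.
Indeed, take its last inner vertex with a neighbor in $C$.
The next vertex either lies in $W\setminus C$ or has a neighbor there.

Fix $\tau\ge0$ and let $Z_\tau=\{z\colon w(z)>\tau\}$.
Set
\[
W_i=(V\setminus Z_\tau)\cup U\cup R_0\cup\dots\cup R_i,
\]
and let $F[W_i]$ have $c_i+1$ components.
If $c_0>0$, then every component of $F[W_0]$ has a neighbor in $Z_\tau$, so $c_0\le k|Z_\tau|$.
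If $c_i>0$, then Menger's theorem and the previous paragraph give $\kappa$ disjoint connectors adjacent to any given component.
One of them lies in $R_{i+1}$ with probability at least $1-(1-1/\kappa)^\kappa>1/2$.
Hence $\E\,c_{i+1}\le\frac34\E\,c_i$.
Let $F[(V\setminus Z_\tau)\cup U\cup S_0]$ have $c(\tau)+1$ components.
We obtain
\[
\E\,c(\tau)\le\E\,c_J\le(3/4)^Jk|Z_\tau|.
\]

Start with $S=S_0\cup U$ and let $\tau$ increase from $0$.
Whenever $S$ has a connector disjoint from $Z_\tau$, add it to $S$.
Once no such connector remains, $F[S]$ has at most $c(\tau)+1$ components, so at most $c(\tau)$ connectors are added later.
Thus, at most $2c(\tau)$ added vertices have weight greater than $\tau$.
The final set $S$ is connected, and
\[
\E\,w(S\setminus S_0)\le\E\,w(U)+2\int_0^\infty\E\,c(\tau)\,d\tau\le\bigl(e^{-\Omega(k)}+2k(3/4)^J\bigr)w(V).
\]
For large $k$, this is at most $k^{-2}w(V)$.
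\end{proof}

\begin{lemma}\label{lem-regular}
Every bipartite graph $F$ that satisfies (i)--(iii) is rare.
\end{lemma}

\begin{proof}
Let $F$ have $v$ vertices, and let $\Pi$ consist of all pairs within a side.
Fix a type $D$ and coordinates $t$ of this type.
For $s\ge0$, sort each side by $t$ and cut it at all gaps longer than $2^s$.
We call the parts \emph{$s$-clusters}.
On each side, set aside one largest cluster and call the others \emph{minor}.
Let
\[
m_s=\sum_{X\text{ minor}}\min\{|X|,M\}.
\]
For a vertex $z$, choose an $s$-cluster that contains the largest number of its neighbors, and let $b_s(z)$ be the number of its neighbors outside this cluster.
Set $b_s=\sum_zb_s(z)$.
We claim that
\begin{equation}\label{eq-boundary}
b_s\ge km_s/128.
\end{equation}
Let $X$ be a minor cluster, and let $j_X(z)$ be the number of neighbors of $z$ in $X$.
Add to $X$ all vertices $z$ with $j_X(z)>\deg(z)/2$.
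The resulting set and its complement both have at least $|X|$ vertices, as the complement contains a largest cluster.
By~(ii),
\[
\sum_z\min\{j_X(z),\deg(z)-j_X(z)\}\ge\frac k{64}\min\{|X|,M\}.
\]
When we sum this over all minor $X$, each $z$ contributes at most $2b_s(z)$ to the left side.
This proves~\eqref{eq-boundary}.

Next, we express the value of a plan in terms of clusters.
For a set $S$ of vertices, let $g_s(S)$ count the vertices outside $S$ whose neighbors in $S$ meet at least two $s$-clusters.
Let $Q_s$ be the union of the minor clusters with fewer than $M$ vertices.
Let $h_s(S)$ be $|S\cap Q_s|$ plus the number of the remaining minor clusters.
Then $S$ meets at most $h_s(S)$ minor clusters.
Put
\[
\Phi(S)=\int_0^\infty\bigl(g_s(S)-h_s(S)\bigr)\,ds.
\]

Suppose that $F[S]$ is connected and that every other vertex has two neighbors in $S$.
Take $S$ as the base, and let $T$ join the vertices of $S$ that are consecutive in the order of their side.
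Pin every other vertex to the two of its neighbors in $S$ that are farthest apart.
Two vertices $u,u'$ of the same side lie in different $s$-clusters if $|t(u)-t(u')|>v2^s$, and they lie in the same one if $|t(u)-t(u')|\le2^s$.
At most $h_s(S)$ pairs of $T$ join different $s$-clusters.
Therefore,
\[
\sum_{e\in T}\log_2D(e)\le\int_0^\infty h_s(S)\,ds+O(1),\qquad
\sum_{z\notin S}\log_2D(\pi(z))\ge\int_0^\infty g_s(S)\,ds,
\]
and the plan has value $O(2^{-\Phi(S)})$.

It remains to find such a set $S$ with large $\Phi(S)$.
Let $S_0$ be as in Lemma~\ref{lem-connect}.
By~\eqref{eq-boundary}, we have $\E\,h_s(S_0)=m_s/M\le b_s/(8k)$.
Consider a vertex $z$ with $b=b_s(z)>0$.
We can divide the clusters into two groups, each with at least $b/3$ neighbors of $z$.
Indeed, if one cluster has at least a third of the neighbors, then it can form a group by itself, and otherwise we fill one group greedily until it has a third of them.
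One of the groups has at least $k/8$ neighbors of $z$.
So $z$ is counted by $g_s(S_0)$ with probability at least
\[
\Bigl(1-\frac1M\Bigr)\bigl(1-e^{-k/(8M)}\bigr)\bigl(1-e^{-b/(3M)}\bigr)\ge\frac b{2k}.
\]
Here we used that $k$ is large and that $1-e^{-b/(3M)}\ge\frac bk(1-e^{-k/(3M)})$ by concavity.
With $B=\int_0^\infty b_s\,ds$, we get $\E\,\Phi(S_0)\ge3B/(8k)$.

Adding a vertex $z$ to a set lowers $\Phi$ by at most
\[
w(z)=\int_0^\infty\bigl(\mathbf 1[z\in Q_s]+\mathbf 1[b_s(z)>0]\bigr)\,ds.
\]
By~\eqref{eq-boundary}, the total weight is at most $\int_0^\infty(m_s+b_s)\,ds\le2B$.
Lemma~\ref{lem-connect} therefore gives a suitable set $S$ with
\[
\Phi(S)\ge\frac{3B}{8k}-\frac{2B}{k^2}\ge\frac B{4k}.
\]
Finally, if $2^s<\Delta(D)/(2v)$, then there is a minor $s$-cluster, and so $b_s\ge1$.
Hence $B\ge\log_2\Delta(D)-O(1)$.
Our plan has value $O(\Delta(D)^{-1/(4k)})$, and Lemma~\ref{lem-count} applies.
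\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\mathcal{F}$ consist of the three graphs from Lemma~\ref{lem-small} and of all bipartite graphs with at most $r$ vertices that satisfy (i)--(iii).
This is a finite family of rare graphs, so the expected number of copies of its members in $G$ is at most $C_rN^4$ for some constant $C_r$.

Keep each edge of $G$ independently with probability $\eta$, and then delete one edge from each surviving copy.
By~\eqref{eq-edges}, the expected number of remaining edges is at least $(2e^{-80}\eta-C_r\eta^2)N^4$.
This is $\Omega(n^{4/3})$ for a small enough $\eta=\eta(r)>0$.
The numbers $|P|$ and $|\mathcal{L}|$ are Poisson variables with means at most $n/2$, so the outcomes in which one of them exceeds $n$ contribute $o(1)$ to this expectation.
We fix an outcome with $|P|,|\mathcal{L}|\le n$ and $\Omega(n^{4/3})$ remaining edges for which Lemma~\ref{lem-bend} holds.

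By Lemma~\ref{lem-complete}, the remaining edges form the incidence graph of $n$ points and $n$ pseudolines.
This graph is $C_4$-free and contains no member of $\mathcal{F}$.
Thus~(a) holds, and~(b) follows from Lemma~\ref{lem-sub}.
\end{proof}

\section{Proof of Theorem~\ref{thm-far}}

We start with the grid of Elekes~\cite{El} and shift bundles of parallel lines by random amounts.
We then use the fact that there are few configurations of straight lines, in the spirit of Goodman and Pollack~\cite{GP}.
A \emph{zero pattern} of a list of polynomials records which of them vanish at a given point.

\begin{theorem}[\cite{RBG}]\label{thm-patterns}
Any $m$ real polynomials of degree at most $d$ in $\nu$ variables have at most $\binom{md+\nu}{\nu}$ zero patterns.
\end{theorem}

After a rotation, a finite set of lines contains no vertical line, and each incidence is the vanishing of a polynomial $y-ax-b$.
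So there are $2^{O(v\log v)}$ incidence graphs of points and straight lines on $v$ labeled vertices with given sides.

\begin{proof}[Proof of Theorem~\ref{thm-far}]
Choose integers $K\in\Theta(n^{1/3})$ and $W\in\Theta(\sqrt{K/\log K})$ such that $W$ divides $K$ and $8K^3\le n$.
The \emph{columns} are the integers $x=2Wi+u$ with $0\le i<K/W$ and $0\le u<W$.
The points are the integer pairs $(x,y)$, where $x$ is a column and $0\le y<8K^2$.

For all integers $0\le a<K$, $0\le j<K^2/W$, and $0\le i<K/W$, choose $\sigma(a,j,i)\in\{0,\dots,W-1\}$ uniformly and independently.
Let $\sigma_{a,j}$ be the continuous function that equals $\sigma(a,j,i)$ on $[2Wi,2Wi+W]$, is linear between these intervals, and is constant before the first and after the last one.
Its slopes lie in $(-1,1)$.
We take the $K^3$ curves
\[
y=3ax+2Wj+u'+\sigma_{a,j}(x),\qquad u'\in\{0,\dots,W-1\}.
\]
Two curves with the same $a$ are disjoint, and the difference of two curves with distinct $a$ is strictly monotone.
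Each curve contains one point in each column, so there are $K^4$ incidences.
By Lemma~\ref{lem-complete}, it suffices to bound the stretchable subgraphs of this incidence graph.

We divide its edges into $W^2$ \emph{pieces} according to the value $u$ of the point and the value $u'$ of the curve.
Each piece has a fixed set of $9K^3/W$ vertices.
Within a piece, distinct pairs of a curve and a column use distinct variables $\sigma(a,j,i)$.
So each such pair independently selects one of $W$ possible edges.

Let $R$ be a fixed graph on the vertices of a piece, and let $X$ be the number of edges it shares with the piece.
Then $X$ is a sum of independent indicator variables, with mean at most $\mu=e(R)/W$.
Hence $\E\,2^X\le e^\mu$, and Markov's inequality gives $\Pr(X\ge2\mu+\tau)\le2^{-\tau}$.
Set $\tau=C(K^3/W)\log K$ for a large constant $C$.
By Theorem~\ref{thm-patterns} and the union bound, there is an outcome in which $X<2e(R)/W+\tau$ holds for every piece and for every incidence graph $R$ of points and straight lines on its vertices.

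Consider a stretchable subgraph in this outcome.
After representing the unused vertices by arbitrary new points and lines, it is contained in an incidence graph $R$ of points and straight lines on the whole vertex set.
The Szemer\'edi--Trotter theorem gives $e(R)\in O(K^4)$.
Each edge of $R$ lies on the vertex set of exactly one piece.
Summing over the pieces, we see that the subgraph has at most
\[
\frac{2e(R)}W+W^2\tau\in O\Bigl(\frac{K^4}W+WK^3\log K\Bigr)=O\bigl(n^{7/6}\sqrt{\log n}\bigr)
\]
edges.
\end{proof}

\section{Proof of Theorem~\ref{thm-cycles}}

We store the coordinates of Wenger's graphs~\cite{We} in the low-order digits of a grid construction.

\begin{proof}[Proof of Theorem~\ref{thm-cycles}]
Let $d\in\{3,5\}$, let $q$ be a prime, and set $B=dq$ and $Y=q^2B^{d-2}$.
For $x,a\in\{0,\dots,q-1\}$, define
\[
f(x,a)=B^{d-2}ax+\sum_{j=2}^{d-1}(ax^j\bmod q)\,B^{j-2}.
\]
The sum on the right is smaller than $B^{d-2}/d$.
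Hence $0\le f<Y$, and $f(x,a')-f(x,a)$ is strictly increasing in $x$ whenever $a'>a$.

Take the integer points $(x,y)$ with $0\le x<q$ and $0\le y<2Y$.
For integers $0\le a<q$ and $0\le b<Y$, join the points $(x,f(x,a)+b)$ by segments from left to right, and extend the first and the last segment to rays.
Curves with the same $a$ are disjoint, and any other two cross once.
We have $2qY$ points, $qY$ curves, and $q^2Y$ incidences.
We choose $q\in\Theta(n^{1/(d+1)})$ so that $2qY\le n$, which gives $\Omega(n^{1+1/(d+1)})$ incidences.
By Lemma~\ref{lem-complete}, it remains to exclude a cycle of length $2d$.

Suppose that such a cycle has curves $(a_i,b_i)$ and points $(x_i,y_i)$ for $i\in\mathbb{Z}_d$, where the $i$th point lies on the $i$th and the $(i+1)$st curve.
Then $a_i\ne a_{i+1}$ and $x_i\ne x_{i+1}$.
Summing the equations $f(x_i,a_i)+b_i=f(x_i,a_{i+1})+b_{i+1}$ gives
\[
\sum_i\bigl(f(x_i,a_i)-f(x_i,a_{i+1})\bigr)=0.
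\]
In this sum, the coefficients of $B^0,\dots,B^{d-3}$ have absolute values smaller than $B$.
So they all vanish, and then so does the coefficient of $B^{d-2}$.
Together with $\sum_i(a_i-a_{i+1})=0$, this yields
\[
\sum_i(a_i-a_{i+1})x_i^j\equiv0\pmod q\qquad\text{for }j=0,\dots,d-1.
\]
The distinct vectors among $(1,x_i,\dots,x_i^{d-1})$ are linearly independent modulo $q$, and no coefficient $a_i-a_{i+1}$ is divisible by $q$.
Therefore, each value among the $x_i$ occurs at least twice.
As $d\le5$, there are at most two values.
Since $x_i\ne x_{i+1}$, they properly color a cycle of odd length $d$ with two colors, which is impossible.
\end{proof}

\end{document}
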